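\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[toc,page]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hH}{\widehat{\mathbf{H}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Horizon Molecules on Arbitrary Causal Horizons:\\[4pt] Area Law, Fluctuations and Corrections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
We prove that the number of horizon molecules in a single sprinkled causal set obeys an area law, with Gaussian fluctuations whose variance is proportional to the area. This holds in every dimension $d\geq3$, for any causal horizon with a compact cross-section, smooth or not, and with no assumption about the far past. The area law for the mean holds if and only if the mean is finite at some density, and we give a spacetime in which it never is. We find the area coefficient and the first order corrections in all dimensions. The corrections differ from the published four-dimensional values, which omit a Jacobian, and they remove a reported disagreement with Schwarzschild simulations. Creases of the horizon contribute at first order, through a term that we determine.
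\end{quote}

\tableofcontents

\section{Introduction}

Dou and Sorkin \cite{DS} proposed to estimate black hole entropy by counting ``horizon molecules'', small subcausets that straddle the horizon. Their molecules worked in two dimensions but were infinite in number in higher dimensions. Barton, Counsell, Dowker, Gould, Jubb and Taylor \cite{B} found a definition that avoids this divergence when the entropy is evaluated on a spacelike hypersurface. They argued that the mean number of molecules tends to a constant times the area in discreteness units. They computed the constant for $d\leq4$ and first order corrections for $d=2,4$. Their argument treats the horizon as smooth, assumes that the far past is negligible, and assumes the form of certain volume expansions. They left open the fluctuations, and hence whether the count in one causal set says anything about the area; see also \cite{BD}.

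Machet and Wang \cite{MW} later argued that the area law generically fails on null hypersurfaces. Hom\v{s}ak and Veroni \cite{HV} simulated the Schwarzschild black hole. They confirmed the leading coefficient and observed small relative fluctuations, but their fitted first order correction differed from the prediction of \cite{B} in both sign and size. The subject is reviewed in \cite{Dou}, and \cite{EGS} is recent work on locating horizons in a causal set. To our knowledge there has been no limit theorem for the count in a single sprinkling, and no treatment of the non-smooth horizons that occur in generic black hole formation and merger \cite{GR}.

This paper supplies both. Three observations make it possible. First, finitely many regions shield the horizon cross-section from the whole of its far past, which removes the need for any global assumption. Second, every horizon is semiconvex \cite{CDGH}, and this is enough regularity to reduce the count to a flat calculation. Third, the mean number of two-element molecules is exactly linear in the indicator function of the region behind the horizon, so its corrections can be found without differentiating the horizon at all. For the Gaussian limit we use the inequality of Last, Peccati and Schulte \cite{LPS}. The closest results in probability concern maximal points of Euclidean Poisson processes \cite{SY,LSY}.

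\section{The results}\label{sec:results}

Let $(\mM,g)$ be a smooth globally hyperbolic spacetime of dimension $d\geq3$. Let $\Sigma$ be a smooth spacelike Cauchy surface and $\mM^-:=I^-(\Sigma)$. Let $\mM_-$ be an open past set, $\mH:=\partial\mM_-$, and $\mM_+:=\mM\setminus(\mM_-\cup\mH)$. We call $\mH$ a \emph{horizon} if from each of its points there starts a future inextendible null geodesic contained in $\mH$, called a \emph{generator}. This includes event horizons and the causal horizons $\partial I^-(\gamma)$ of \cite{B}, with $\gamma$ a future inextendible timelike curve \cite{Penrose}. Throughout, we assume that $\mJ:=\mH\cap\Sigma$ is compact.

Write $\sigma$ for $(d-2)$-dimensional Hausdorff measure, or area. Let $\mJ_1$ be the set of points of $\mJ$ from which exactly one generator starts, and put
\begin{equation}
A:=\sigma(\mJ_1).
\end{equation}
For a smooth horizon, or one with ordinary creases and corners, $A$ is the area of $\mJ$. In general the distinction is needed. For $\mM_-=\{t<|x^1|\}$ in $\mathbb{R}^{1,1}\times\mathbb{T}^{d-2}$ and $\Sigma=\{t=0\}$, the set $\mJ$ is a whole torus, but $\mM_+\cap\mM^-$ is empty and there will be no molecules.

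Let $\eta$ be a Poisson sprinkling into $\mM$ at density $\rho=l^{-d}$, and let $\eta(R)$ be the number of its elements in a region $R$. For $p\in\mM^-$ put $F(p):=I^+(p)\cap\mM^-$ and $F_\pm(p):=F(p)\cap\mM_\pm$.

\begin{definition}[\cite{B}]
For $n\geq1$, an element $p\in\eta\cap\mM^-\cap\mM_-$ with $\eta(F_+(p))=n$ and $\eta(F_-(p))=0$ forms, together with those $n$ elements, a \emph{horizon $n$-molecule}. The number of $n$-molecules is $\bH_n$.
\end{definition}

The minimal element $p$ lies in $I^-(\mJ)$ \cite{B}. Indeed, a timelike curve from $p$ to $F_+(p)$ meets $\mH$ below $\Sigma$, and a generator leads from there to $\mJ$. Let $W$ be the part of $I^-(\mJ)$ within a fixed small proper time $\tau$ of $\Sigma$, as specified in section \ref{sec:coords}. Let $\hH_n$ count the $n$-molecules with $p\in W$.

Let $\omega_j$ be the volume of the unit $j$-ball, and define
\begin{gather}
c:=\frac{\omega_{d-1}}{d},\qquad
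\varphi(\zeta):=\frac{1}{B(\frac d2+1,\frac d2)}\int_0^\zeta s^{d/2}(1-s)^{d/2-1}\,ds,\\
\mu_n:=\int_0^1\varphi^n\,d\zeta,\qquad
\mu_n':=\int_0^1(2\zeta-1)\varphi^n\,d\zeta,\\
a_n:=\frac{2\,\Gamma(n+\frac2d)}{d\,n!\,c^{2/d}}\,\mu_n,\qquad\text{so that}\qquad
a_1=\frac{\Gamma(1+\frac2d)}{(d+1)\,c^{2/d}}.\label{eq:an}
\end{gather}
Here $B$ is the beta function. The letters $C$ and $\kappa$ denote positive constants that are independent of $l$ and may change from line to line. All limits are $l\to0$.

\begin{theorem}\label{th:main}
For every horizon with compact $\mJ$ and every $n\geq1$:
\begin{enumerate}
\item[(a)] $\mathbb{P}(\bH_n\neq\hH_n)\leq Ce^{-\kappa\rho}$.
\item[(b)] $l^{d-2}\langle\hH_n\rangle\to a_nA$, and $l^{d-2}\bH_n\to a_nA$ in probability.
\item[(c)] Let $X=\sum_{n\leq n_0}\lambda_n\hH_n$ with $\lambda\neq0$. Then $l^{d-2}\Var X\to v(\lambda)A$, where $v(\lambda)>0$ depends only on $\lambda$ and $d$. If $A>0$, the Wasserstein distance between $(X-\langle X\rangle)/\sqrt{\Var X}$ and a standard Gaussian is $O(l^{(d-2)/2})$.
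\end{enumerate}
\end{theorem}

By (a), the Gaussian limit also holds with $\bH_n$ in place of $\hH_n$, with the same centring and scaling. The mean of $\bH_n$ is more delicate.

\begin{theorem}\label{th:mean}
If $\langle\bH_n\rangle$ is finite at one density, then $\langle\bH_n\rangle-\langle\hH_n\rangle=O(e^{-\kappa\rho})$, and so $l^{d-2}\langle\bH_n\rangle\to a_nA$. In every dimension $d\geq3$ there is an example, with $\mH=\partial I^-(\gamma)$ smooth near $\Sigma$ and $\gamma$ of infinite future length, in which $\langle\bH_n\rangle=\infty$ for all $n$ and $\rho$.
\end{theorem}

For the corrections, let $K$ be the trace of the extrinsic curvature $K_{ij}$ of $\Sigma$ with respect to its future unit normal $\partial_t$. Where $\mH$ is smooth, let $\nu$ be the unit normal to $\mJ$ in $\Sigma$ that points into $\mM_-$. Let $K_{11}:=K_{ij}\nu^i\nu^j$, and let $\theta$ be the expansion of the null vector $(\partial_t+\nu)/\sqrt2$. These are the conventions of \cite{B}.

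\begin{theorem}\label{th:smooth}
If $\mH$ is smooth near $\mJ$, then
\begin{equation}
l^{d-2}\langle\hH_n\rangle=a_nA+l\int_\mJ\big(b_{1,n}K+b_{2,n}K_{11}+b_{3,n}\theta\big)\,d\sigma+o(l),
\end{equation}
where, with $B_n:=2\,\Gamma(n+\frac3d)/(d\,n!\,c^{3/d})$,
\begin{equation}\label{eq:b}
\begin{gathered}
b_{1,n}=B_n\,\frac{2(d+2)\mu_n'-(2d+5)\mu_n}{2(d+1)},\qquad
b_{2,n}=B_n\Big(\frac{\mu_n}2-\mu_n'\Big),\\
b_{3,n}=-\sqrt2\,B_n\,\frac{d+3}{d+2}\,\mu_n'.
\end{gathered}
\end{equation}
\end{theorem}

For $n=1$ no smoothness is needed. Let $A(t)$ be the area of the cross-section of $\mH$ at Gaussian time $t<0$ from $\Sigma$, and put
\begin{equation}
P(u):=c\int_u^\infty\big[S^d-(S-u)^d\big]e^{-cS^d}dS,\qquad
\beta:=\frac{(d+3)\,\Gamma(1+\frac3d)}{2(d+1)(d+2)\,c^{3/d}}.
\end{equation}

\begin{theorem}\label{th:rough}
For every horizon with compact $\mJ$,
\begin{equation}\label{eq:smeared}
l^{d-2}\langle\hH_1\rangle=\int_0^{\tau/l}P(u)\,A(-lu)\,du-l\beta\,\frac{d+2}{d+1}\int_{\mJ_1}K\,d\sigma+o(l).
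\end{equation}
In particular, if $A(t)=A+\dot A\,t+o(t)$ as $t\uparrow0$, then
\begin{equation}\label{eq:Adot}
l^{d-2}\langle\hH_1\rangle=a_1A-l\beta\Big(\dot A+\frac{d+2}{d+1}\int_{\mJ_1}K\,d\sigma\Big)+o(l).
\end{equation}
\end{theorem}

\subsection{Setting up the calculation}

We use the Mecke formula \cite{LP}. It states that the mean of a sum over $j$-tuples of distinct elements of $\eta$ is $\rho^j$ times the integral, over $j$ points, of the mean of the summand with those points added to $\eta$. Let $V(p)$ and $V_+(p)$ be the volumes of $F(p)$ and $F_+(p)$. The case $j=1$ gives the starting point of \cite{B},
\begin{equation}\label{eq:mean}
\langle\bH_n\rangle=\rho\int_{I^-(\mJ)}\frac{(\rho V_+(p))^n}{n!}\,e^{-\rho V(p)}\,dV_p.
\end{equation}
For $\hH_n$ the domain is $W$.

\section{The flat case in any dimension}\label{sec:flat}

Take Minkowski space with $\Sigma=\{t=0\}$ and $\mM_+=\{t>x^1\}$. Let $p$ have $t=-T$ and $x^1=r$, and write $r=T(1-2\zeta)$. Then $p\in I^-(\mJ)$ exactly when $0<\zeta<1$.

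In coordinates $(s,y)$ centred on $p$, the set $F(p)$ is the cone $|y|<s<T$, of volume $cT^d$. Put $u_\pm=s\pm y^1$ and $y=(y^1,y_\perp)$. The set $F_+(p)$ is the part of the cone with $u_->T+r=2T(1-\zeta)$. The section of the cone at $u_-=2T(1-\zeta)$ is
\begin{equation}\label{eq:section}
0<u_+<2T\zeta,\qquad |y_\perp|^2<u_-u_+,
\end{equation}
and carries the measure $\frac12du_+\,dy_\perp$. Its total measure is
\[
\frac{\omega_{d-2}}{d}\,u_-^{d/2-1}(2T\zeta)^{d/2}\ \propto\ \zeta^{d/2}(1-\zeta)^{d/2-1}.
\]
Since the sections add up to $cT^d$, this measure equals $\frac12cT^{d-1}\varphi'(\zeta)$. Hence
\begin{equation}
V_+(p)=cT^d\varphi(\zeta).
\end{equation}
With $\rho=1$ and $|dr|=2T\,d\zeta$, the mean number of $n$-molecules per unit area is
\begin{equation}\label{eq:flat}
\int_0^\infty 2T\,dT\int_0^1d\zeta\,\frac{(cT^d\varphi)^n}{n!}\,e^{-cT^d}=a_n.
\end{equation}
The first two moments of the beta distribution give
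\begin{equation}\label{eq:mu1}
\mu_1=\frac{d}{2(d+1)},\qquad\mu_1'=\frac d{4(d+1)},
\end{equation}
and so the value of $a_1$ in \eqref{eq:an}. It reproduces the values of \cite{B}, for instance $\sqrt3/10$ for $d=4$.

We will also need averages over the section \eqref{eq:section}. On it $u_+$ has density proportional to $u_+^{d/2-1}$, so $\overline{u_+}=2T\zeta d/(d+2)$. Therefore, with $\alpha,\alpha'$ labelling the components of $y_\perp$,
\begin{equation}\label{eq:averages}
\overline{s}=T\Big(1-\frac{2\zeta}{d+2}\Big),\quad
\overline{y^1}=T\Big(\frac{2d+2}{d+2}\,\zeta-1\Big),\quad
\overline{y^\alpha y^{\alpha'}}=\frac{4T^2\zeta(1-\zeta)}{d+2}\,\delta^{\alpha\alpha'}.
\end{equation}

\section{General curvature}

\subsection{Gaussian coordinates and the regularity of the horizon}\label{sec:coords}

Near $\mJ$ we use Gaussian normal coordinates, in which $g=-dt^2+h_t$, $\Sigma=\{t=0\}$, and $\partial_th_{ij}=2K_{ij}$ on $\Sigma$. Spatial distances refer to $h_0$ unless stated otherwise. Since $\mH$ is an achronal boundary, there is a relatively compact neighbourhood $\mathcal U\subset\Sigma$ of $\mJ$ over which $\mH$ is the graph $t=f(x)$ of a Lipschitz function. There $\mM_+=\{t>f\}$ and $\mJ=\{f=0\}$.

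We shrink the chart so that causal curves in it have $|dx/dt|\leq2$, and take $\tau$ much smaller than $\dist(\mJ,\partial\mathcal U)$. None of the causal curves used below then reaches the sides of the chart. Let $W$ be the set of points of $I^-(\mJ)$ in the chart with $t>-\tau$. For $p=(-T,x)\in W$,
\begin{equation}\label{eq:basic}
\dist(x,\mJ)\leq2T,\qquad\kappa T^d\leq V(p)\leq CT^d.
\end{equation}

Let $N(x)$ be the set of $h_{f(x)}$-unit vectors $\nu$ such that $\partial_t+\nu$ is tangent to a generator starting at $(f(x),x)$. We identify $\nu$ with a covector using $h_{f(x)}$. Since $\mH$ is closed, limits of generators are generators. The next lemma is a form of the known regularity theory of horizons \cite{BK,CDGH}. We include its short proof.

\begin{lemma}\label{lem:semi}
In local coordinates near $\mJ$,
\begin{align}
f(x+z)&\geq f(x)+\nu\cdot z-C|z|^2\quad\text{for all }\nu\in N(x),\label{eq:semi}\\
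f(x+z)&=f(x)+\max_{\nu\in N(x)}\nu\cdot z+o(|z|).\label{eq:blow}
\end{align}
Moreover, $\mJ$ is contained in a finite union $\Gamma$ of $(d-2)$-dimensional Lipschitz graphs over closed balls.
\end{lemma}

\begin{proof}
Follow the generator with direction $\nu$ for a fixed small time, to a point $q$. Then $I^-(q)\subset\mM_-$. Near $(f(x),x)$ the past light cone of $q$ is the graph of a smooth function that lies below $f$ and touches it at $x$ with gradient $\nu$. Its second derivatives are uniformly bounded by compactness. This proves \eqref{eq:semi}, and with it the lower bound in \eqref{eq:blow}. Applying \eqref{eq:semi} at $x+z$ with $\nu_z\in N(x+z)$ gives $f(x+z)\leq f(x)+\nu_z\cdot z+C|z|^2$. All limit points of $\nu_z$ as $z\to0$ lie in $N(x)$, and the upper bound follows.

Choose $\nu(x)\in N(x)$ for each $x\in\mJ$. Divide $\mJ$ into finitely many pieces of small diameter, on each of which $\nu(x)$ is close to a fixed unit vector $e$. For $x,x'$ in one piece, \eqref{eq:semi} applied at both points gives $|e\cdot(x-x')|\leq\frac12|x-x'|$. So the piece lies in a Lipschitz graph over $e^\perp$.
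\end{proof}

It follows that $A<\infty$, and that the tube $\{\dist(x,\mJ)\leq r\}$ in $\Sigma$ has volume at most $Cr$. It also follows that $|df|=1$, in the metric $h_{f(x)}$, wherever $f$ is differentiable.

A finite union of Lipschitz graphs has an approximate tangent plane $\Pi_y$ at $\sigma$-almost every point $y$. This means that the dilations of $\sigma|_\Gamma$ about $y$ converge weakly to the area measure of $\Pi_y$ \cite{AFP}. At almost every $y\in\mJ$ the set $\Gamma\setminus\mJ$ also has density zero. Call $y\in\mJ$ \emph{regular} if both properties hold.

At a regular point, every vector in $\Pi_y$ is a limit of rescaled displacements within $\mJ=\{f=0\}$. By \eqref{eq:blow}, $\max_{N(y)}\nu\cdot z$ vanishes on $\Pi_y$, so every $\nu\in N(y)$ is normal to $\Pi_y$. Thus $N(y)$ is $\{\nu\}$ or $\{\nu,-\nu\}$.

Now use normal coordinates for $h_0$ at $y$, and rescale by $(t,x)=l(s,z)$. The rescaled metric tends locally uniformly to the Minkowski metric, and
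\begin{equation}\label{eq:two}
\frac{f(lz)}{l}\to
\begin{cases}\nu\cdot z,&y\in\mJ_1,\\ |\nu\cdot z|,&y\notin\mJ_1,\end{cases}
\end{equation}
also locally uniformly. The indicator functions of the causal relation and of $\mM_\pm$ therefore converge almost everywhere. So $\rho$ times the volume of any finite intersection of sets $F_\pm(p)$ converges to its flat value. In the first case of \eqref{eq:two} the limit is the configuration of section \ref{sec:flat}. In the second, $\rho V_+\to0$.

\subsection{Reducing to a local integral}

\begin{lemma}\label{lem:shield}
There are finitely many non-empty open sets $O_i\subset\mM^-$ such that, for every $p\in I^-(\mJ)\setminus W$, the set $F(p)$ contains one of them.
\end{lemma}

\begin{proof}
A timelike curve from $p$ to $\mJ$ meets the compact set
\[
\{t=-\tau,\ \dist(x,\mJ)\leq2\tau\}\subset\mM^-.
\]
The open sets $I^-(q)$, with $q\in\mM^-$, cover this set. Take a finite subcover $I^-(q_i)$ and put $O_i=F(q_i)$.
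\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
If every $O_i$ contains more than $n$ elements, then no point of $I^-(\mJ)\setminus W$ is the minimal element of an $n$-molecule. The probability that some $O_i$ contains at most $n$ elements is at most $Ce^{-\kappa\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
By Lemma \ref{lem:shield}, $V(p)\geq V_0>0$ on $I^-(\mJ)\setminus W$. Comparing the integrands of \eqref{eq:mean} at densities $\rho>\rho_0$ gives
\begin{equation}
0\leq\langle\bH_n\rangle_\rho-\langle\hH_n\rangle_\rho\leq(\rho/\rho_0)^{n+1}\,e^{-(\rho-\rho_0)V_0}\,\langle\bH_n\rangle_{\rho_0}.
\end{equation}
This proves the first statement, given the limit of $l^{d-2}\langle\hH_n\rangle$ found in section \ref{sec:local}.

For the example, start from $(-1,1)\times\mathbb{R}^{d-1}$ with metric $\Omega^2(-dt^2+dx^2)$, where $\Omega=1/(1-t)$. Let $\Sigma=\{t=0\}$ and let $\gamma$ be the $t$-axis, which has infinite future length. Then $\mM_-=\{|x|<1-t\}$ and $\mJ$ is the unit sphere.

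Choose infinitely many points $x_j\in\mJ$ and numbers $0<\epsilon_j\leq1/10$ with $|x_i-x_j|\geq10(\epsilon_i+\epsilon_j)$ for $i\neq j$. Let $D_j$ be the Euclidean ball of radius $\epsilon_j/2$ about $(-1+\epsilon_j,x_j)$. These balls lie in $I^-(\mJ)$, are mutually spacelike, and do not accumulate in $\mM$. Increase $\Omega$ smoothly inside each $D_j$ until its volume is 1. The causal structure is unchanged, so the spacetime is still globally hyperbolic, with the same horizon.

For $p\in D_j$, the set $F(p)$ meets no other ball, so $V(p)\leq C$. It contains the set $F((-\frac12,x_j))$, so $V_+(p)\geq\kappa$. Both constants are independent of $j$. Every $D_j$ thus contributes at least $\rho(\rho\kappa)^ne^{-\rho C}/n!$ to \eqref{eq:mean}, and the sum diverges.
\end{proof}

Some restriction on the far past, as assumed in \cite{B}, is therefore necessary for the mean. The divergence comes from exponentially rare sprinklings, and a typical causal set in this example still obeys the area law.

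\subsection{The limit of the local integral}\label{sec:local}

The next lemma replaces the tubular neighbourhood of $\mJ$ used in \cite{B}, which need not exist here. It is proved in appendix \ref{app:loc}.

\begin{lemma}\label{lem:loc}
Let $\Phi_l$ be measurable functions on $(-\tau,0)\times\mathcal U$ that satisfy $|\Phi_l|\leq Ce^{-\kappa|t|/l}$ and vanish unless $\dist(x,\mJ)\leq C|t|$. Suppose that at every regular point $y$, in the rescaled coordinates above, $\Phi_l(ls,lz)\to\Phi_y(s,\nu\cdot z)$ for almost every $(s,z)$. Suppose also that $\Phi_y=0$ for $y\notin\mJ_1$. Then
\begin{equation}
l^{-2}\int\Phi_l\,dV\to\int_{\mJ_1}d\sigma(y)\int_{-\infty}^0ds\int_{-\infty}^\infty dr\,\Phi_y(s,r).
\end{equation}
\end{lemma}

Take $\Phi_l=\ind_{\mM_-}(\rho V_+)^ne^{-\rho V}/n!$, which vanishes outside $W$. The hypotheses hold by \eqref{eq:basic} and \eqref{eq:two}. Then \eqref{eq:mean} and \eqref{eq:flat} give
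\begin{equation}\label{eq:meanlimit}
l^{d-2}\langle\hH_n\rangle\to a_nA,
\end{equation}
which is the first part of Theorem \ref{th:main}(b). The rest of that theorem is proved in section \ref{sec:fluct}.

\section{First order corrections}

\subsection{Small light cones}

\begin{lemma}\label{lem:cone}
Let $p=(t,x)$ and $q=(t',x')$ lie in the chart, with $0<s:=t'-t\leq\tau$. Let $D$ be the distance from $x$ to $x'$ in the metric $h_{\bar t}$, where $\bar t=(t+t')/2$. If $p\prec q$ then $D\leq s+Cs^3$. If $D<s-Cs^3$ then $p\prec q$.
\end{lemma}

\begin{proof}
Use normal coordinates $z$ for $h_{\bar t}$ at $x$. For $|\epsilon|\leq s/2$ and $|z|=O(s)$ we have $h_{\bar t+\epsilon}=\delta+2\epsilon k+O(s^2)$, with $k$ a constant matrix. For a unit vector $e$, every causal curve has $e\cdot\dot z\leq1-\epsilon k(e,e)+O(s^2)$. The null curve that projects onto the ray in direction $e$ has speed $1-\epsilon k(e,e)+O(s^2)$. The term linear in $\epsilon$ integrates to zero, which gives both bounds.
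\end{proof}

For an apex $(t,x)$ with $|t|,s=O(T)$, the sections of its future and past cones at times $t\pm s$ therefore have volumes
\begin{equation}\label{eq:slices}
d\,c\,s^{d-1}\big(1\pm\tfrac12K(x)s+O(T^2)\big).
\end{equation}
Integrating over $s$ recovers the cone volume formula of \cite{Buck}:
\begin{equation}\label{eq:V}
V(-T,x)=cT^d\big(1+k_dK(x)T+O(T^2)\big),\qquad k_d:=\frac d{2(d+1)}.
\end{equation}

\subsection{Smooth horizons}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Put $\Theta=\sqrt2\,\theta$, the expansion of $\partial_t+\nu$. Label $p=(-T,x)$ by $T$, by $r=f(x)=T(1-2\zeta)$, and by the point of $\mJ$ on the generator through $(r,x)$. Curvatures are evaluated at that point. Write $u=T+r$. We have $|df|=1$ in $h_r$, the area element at time $r$ is $(1+\Theta r+O(r^2))\,d\sigma$, and the volume elements of $h_{-T}$ and $h_r$ have ratio $1-Ku+O(T^2)$. Hence
\begin{equation}\label{eq:jac}
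dV=\big(1+\Theta r-Ku+O(T^2)\big)\,2T\,dT\,d\zeta\,d\sigma.
\end{equation}

To expand $V_+$, take normal coordinates $z$ for $h_{-T}$ at $x$, with the $z^1$-axis along $df$, and put $s=t+T$. By Lemma \ref{lem:cone}, up to a set of volume $O(T^{d+2})$, the set $F(p)$ is the image of the flat cone $|y|<s<T$ under $z^i=y^i-\frac12sK_{ij}y^j$. The volume element is $(1+\frac12Ks+O(T^2))\,ds\,dy$.

The eikonal equation $h^{ij}(f(z),z)f_if_j=1$ and its first derivative give, at $z=0$,
\[
f_1=1+K_{11}u+O(T^2),\qquad f_{11}=K_{11}+O(T),\qquad f_{1\alpha}=O(T).
\]
Up to $O(T)$, the trace $\sum_\alpha f_{\alpha\alpha}$ is the mean curvature of $\mJ$ in $\Sigma$, which is $\Theta-K+K_{11}$. The condition $t>f$ thus reads $s-y^1>u+Q+O(T^3)$, where
\[
Q=K_{11}uy^1-\tfrac12sK_{1j}y^j+\tfrac12K_{11}(y^1)^2+\tfrac12f_{\alpha\alpha'}y^\alpha y^{\alpha'}.
\]
On the section $s-y^1=u$ the terms in $K_{11}$ add up to $\frac12K_{11}uy^1$, and the terms odd in $y_\perp$ average to zero. By \eqref{eq:averages},
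\[
\overline Q=T^2(1-\zeta)\Big[K_{11}(2\zeta-1)+\frac{2\zeta(\Theta-K)}{d+2}\Big].
\]
For fixed $0<\zeta<1$, the first variation of the volume gives $V_+=cT^d(\varphi+T\delta+o(T))$, with
\[
\delta=\frac K2\int_0^\zeta\Big(1-\frac{2\zeta'}{d+2}\Big)\varphi'(\zeta')\,d\zeta'-\frac{\overline Q\,\varphi'}{2T^2}.
\]
The first term comes from the volume element and the second from the displaced boundary. The function $Z:=\zeta(1-\zeta)\varphi'$ satisfies $Z'=(\frac d2+1-(d+1)\zeta)\varphi'$. Using this to do the integral, we obtain
\begin{equation}\label{eq:delta}
\delta=K\Big(k_d\varphi+\frac Z{d+1}\Big)-\frac{\Theta Z}{d+2}-K_{11}(1-\zeta)(\zeta-\tfrac12)\varphi'.
\end{equation}

Since $\varphi'$ is bounded and $Q=O(T^2)$, we also have $V_+=cT^d(\varphi+O(T))$ uniformly in $\zeta$. For $\zeta<0$, $V_+$ vanishes unless $\zeta=O(T)$, and is then $O(T^{d+1})$. So that range contributes only at relative order $l^2$.

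Insert \eqref{eq:V}, \eqref{eq:jac} and \eqref{eq:delta} into \eqref{eq:mean}, rescale $T$ by $l$, subtract the flat integrand and divide by $l$. The uniform bound just noted allows dominated convergence. After the $T$ integral, the coefficient of $l$ per unit area is
\[
B_n\int_0^1\Big\{\varphi^n\Big[\Theta(1-2\zeta)-2K(1-\zeta)-\Big(n+\frac3d\Big)k_dK\Big]+n\varphi^{n-1}\delta\Big\}\,d\zeta.
\]
Integration by parts gives
\[
\int_0^1n\varphi^{n-1}Z\,d\zeta=\mu_n',\qquad
\int_0^1n\varphi^{n-1}\varphi'\,(1-\zeta)(\zeta-\tfrac12)\,d\zeta=\mu_n'-\tfrac12\mu_n.
\]
Collecting the terms in $K$, $K_{11}$ and $\theta$ yields \eqref{eq:b}.
\end{proof}

By \eqref{eq:mu1}, the coefficients for $n=1$ are
\begin{equation}\label{eq:b1}
b_{1,1}=-\frac{d+2}{d+1}\,\beta,\qquad b_{2,1}=0,\qquad b_{3,1}=-\sqrt2\,\beta.
\end{equation}
The next proof derives them independently.

\subsection{Arbitrary horizons}

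\begin{proof}[Proof of Theorem \ref{th:rough}]
Let $\chi$ be the indicator function of $\mM_+$. Since $\mM_+$ is a future set, for $p\prec q$ the indicator of $\{p\notin\mM_+,\ q\in\mM_+\}$ is $\chi(q)-\chi(p)$. So, exactly,
\begin{equation}\label{eq:linear}
\langle\hH_1\rangle=\rho^2\iint_{p\prec q}\big[\chi(q)-\chi(p)\big]\,e^{-\rho V(p)}\,dV_p\,dV_q,
\end{equation}
where both points lie in the chart with $-\tau<t<0$. Write $\chi=\chi_0-\psi$, where
\[
\chi_0(x)=\ind[f(x)<0],\qquad\psi(t,x)=\ind[t\leq f(x)<0].
\]
If $\psi(t,x)\neq0$, a generator from $(f(x),x)$ reaches $\mJ$ within time $|t|$, so $\dist(x,\mJ)\leq2|t|$. Equation \eqref{eq:linear} becomes $\langle\hH_1\rangle=\Xi+\int\psi w\,dV$. Here $\Xi$ is \eqref{eq:linear} with $\chi_0$ in place of $\chi$, and
\[
w(q):=\rho^2V(q)e^{-\rho V(q)}-\rho^2\int_{p\prec q,\ t(p)>-\tau}e^{-\rho V(p)}\,dV_p.
\]

\emph{The term $\Xi$ is negligible.} Write $p=(-T,x)$ and $q=(t',x')$. The factor $\chi_0(x')-\chi_0(x)$ is odd under exchange of $x$ and $x'$ at fixed times. It vanishes unless $x$ lies within $CT$ of $\mJ$, in a tube of volume $O(T)$.

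Replace $p\prec q$ by the condition $D<s$ of Lemma \ref{lem:cone}, which is invariant under the exchange. For each $p$ this alters a set of points $q$ of volume $O(T^{d+2})$. The remaining factors are $e^{-\rho V(p)}$ and the two volume densities relative to $h_0$, each of the form $1+tK(x)+O(t^2)$. Since $K(x)-K(x')=O(T)$, equation \eqref{eq:V} shows that their product changes under the exchange by at most $CT^2(1+\rho T^d)e^{-\kappa\rho T^d}$. The invariant part integrates to zero. Hence
\[
|\Xi|\leq C\rho^2\int_0^\tau T^{d+3}(1+\rho T^d)\,e^{-\kappa\rho T^d}\,dT=O(l^{4-d}),
\]
that is, $l^{d-2}\Xi=O(l^2)$.

\emph{The main term.} Put $E(T)=e^{-cT^d}$. By \eqref{eq:slices} and \eqref{eq:V}, uniformly for $0<T<\tau/l$,
\[
l^d\,w(-lT,x)=w_0(T)+lK(x)\,w_1(T)+O(l^2e^{-\kappa T}),
\]
where
\begin{align*}
w_0&=cT^dE(T)-d\,c\int_T^\infty(S-T)^{d-1}E(S)\,dS=-P'(T),\\
w_1&=k_d\,cT^{d+1}(1-cT^d)E(T)+d\,c\int_T^\infty(S-T)^{d-1}\Big[\frac{S-T}2+k_d\,cS^{d+1}\Big]E(S)\,dS.
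\end{align*}
On the support of $\psi$ put $u=-f(x)/l$, so that $0<u\leq T$. The volume elements of $h_{-lT}$ and $h_{f(x)}$ have ratio $1-lK(T-u)+O(l^2T^2)$. In the continuous metric $h_{f(x)}$ we have $|df|=1$ almost everywhere. By the coarea formula \cite{AFP}, its volume element is therefore $l\,du\,d\sigma$, where $d\sigma$ is the area measure of the cross-section at time $-lu$. Using $\int_u^\infty w_0=P(u)$ we find
\begin{align*}
l^{d-2}\int\psi w\,dV={}&\int_0^{\tau/l}P(u)\,A(-lu)\,du\\
&+l\cdot l^{-2}\int\psi K\,\big[w_1(T)-(T-u)w_0(T)\big]\,dV+O(l^2).
\end{align*}
Lemma \ref{lem:loc} applies to the last integral. By \eqref{eq:two}, $\psi$ tends to the indicator of $0<u<T$, with $u=-\nu\cdot z$, at regular points of $\mJ_1$. It tends to zero at the other regular points. The coefficient of $l$ therefore tends to
\[
\int_{\mJ_1}K\,d\sigma\ \int_0^\infty\big(Tw_1-\tfrac12T^2w_0\big)\,dT.
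\]

It remains to evaluate the integrals. Put $m=c\int_0^\infty S^{d+2}E\,dS=\Gamma(1+\frac3d)/(d\,c^{3/d})$. Then $c^2\int_0^\infty S^{2d+2}E\,dS=(d+3)m/d$. Exchanging orders of integration gives $\int_0^\infty P\,du=a_1$ and
\begin{align*}
\int_0^\infty\tfrac12T^2w_0\,dT&=\int_0^\infty uP\,du=m\Big[\frac12-\frac1{(d+1)(d+2)}\Big]=\beta,\\
\int_0^\infty Tw_1\,dT&=k_dm\Big[1-\frac{d+3}d+\frac1{d+2}+\frac{d+3}{d(d+1)}\Big]=-\frac\beta{d+1}.
\end{align*}
This proves \eqref{eq:smeared}. Equation \eqref{eq:Adot} follows from the two moments of $P$, because $P$ decays faster than exponentially and $A(t)$ is integrable on $(-\tau,0)$ by the coarea formula.
\end{proof}

For a smooth horizon $\dot A=\sqrt2\int_\mJ\theta\,d\sigma$, and \eqref{eq:Adot} agrees with \eqref{eq:b1}.

\subsection{Creases}

Suppose that near each point of $\mJ$ the function $f$ is a maximum of finitely many smooth functions $f_i$, with null graphs and linearly independent gradients $\nu_i$. This describes transverse creases and corners. Let $\mathcal L\subset\mJ$ be the crease, where exactly two sheets meet. Let $\alpha\in(0,\pi)$ be the dihedral angle there, measured behind the horizon, so that $\cos\alpha=-\nu_1\cdot\nu_2$.

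The cross-section at time $t$ is a union of faces $\{f_i=t,\ f_j\leq t\text{ for }j\neq i\}$ that depend smoothly on $t$. Under the flow $\partial_t+\nu_1$, the area element of the first face grows at rate $\sqrt2\,\theta$. Along this flow $f_2-t$ decreases at rate $1+\cos\alpha$, while the gradient of $f_2$ within the face has length $\sin\alpha$. So the edge of the face advances relative to the flow at speed $(1+\cos\alpha)/\sin\alpha=\cot(\alpha/2)$. Two faces meet at each crease, and \eqref{eq:Adot} becomes
\begin{equation}\label{eq:crease}
l^{d-2}\langle\hH_1\rangle=a_1A-l\beta\bigg[\int_\mJ\Big(\frac{d+2}{d+1}K+\sqrt2\,\theta\Big)d\sigma+2\int_{\mathcal L}\cot\frac\alpha2\bigg]+o(l).
\end{equation}
The last integral is with respect to $(d-3)$-volume. Although a crease has zero area, it contributes at the same order as the curvature terms.

\subsection{Comparison with earlier values}

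Let $d=4$, $n=1$ and $\Lambda:=(3/\pi)^{3/4}\,\Gamma(11/4)\approx1.5537$. The coefficients compare as follows.
\[
\begin{array}{l|ccc}
&b_{1,1}/\Lambda&b_{2,1}/\Lambda&b_{3,1}/\Lambda\\\hline
\text{Barton et al.}&-4/175&-2/35&-\sqrt2/105\\
\text{equation \eqref{eq:b1}}&-2/25&0&-\sqrt2/15
\end{array}
\]
The difference has a single cause. In section 4.3 of \cite{B}, the volume density in normal coordinates based on $\mJ$ is replaced by the density in Riemann normal coordinates based on a point. The latter has no linear term, but the former has one, given by the mean curvature vector of $\mJ$. For a sphere of radius $R$ in a flat slice, for example, it is $(1+x^1/R)^2$ on the slice.

At normal displacement $-T\partial_t+r\nu$ the omitted term is $-T(K-K_{11})+r(\Theta-K+K_{11})$. Inserted in \eqref{eq:flat}, it adds
\[
-B_n\big[(\mu_n-\mu_n')(K-K_{11})+\mu_n'\Theta\big]
\]
to the coefficient of $l$. For $d=4$ and $n=1$ this is $-\frac2{35}\Lambda(K-K_{11}+\sqrt2\,\theta)$, which is exactly the difference between the two rows. When $d=2$ there is no such term, and \eqref{eq:b} with $K_{11}=K$ and $\theta=0$ reproduces the result of \cite{B} for every $n$.

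The simulations of \cite{HV} use the ingoing Eddington--Finkelstein slices of Schwarzschild spacetime, with horizon radius $r_S$. The unit normal has radial component $-(r_S/r)(1+r_S/r)^{-1/2}$. Its divergence on the horizon is $K=-5/(4\sqrt2\,r_S)$, and $\theta=0$. Hence
\begin{equation}
\frac{l^2\langle\hH_1\rangle}{A}=\frac{\sqrt3}{10}+\frac{\sqrt{2\pi}\,\Lambda}{10}\,\frac l{\sqrt A}+o(l),\qquad\frac{\sqrt{2\pi}\,\Lambda}{10}\approx0.389.
\end{equation}
The two-parameter fit in \cite{HV} gave $0.173\pm0.001$ and $0.4\pm0.2$ for these coefficients. The prediction they derived from \cite{B} for the second was $-0.0558$. The corrected value agrees with their fit, although its uncertainty is large.

\section{Causal set geometry}

\subsection{Extracting the horizon area from one causal set}\label{sec:fluct}

We now complete the proof of Theorem \ref{th:main}. Set $\lambda_n=0$ for $n=0$ and for $n>n_0$. Then
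\[
X=\sum_{p\in\eta}\xi(p,\eta),\qquad\xi(p,\eta):=\ind_W(p)\,\lambda_{\eta(F_+(p))}\,\ind[\eta(F_-(p))=0].
\]
The score $\xi(p,\eta)$ is bounded, and it vanishes unless $\eta(F(p))\leq n_0$. For $p=(-T,x)\in W$, \eqref{eq:basic} gives
\begin{equation}\label{eq:tail}
\mathbb P\big(\eta(F(p))\leq n_0\big)\leq Ce^{-\kappa(T/l)^d}.
\end{equation}

\emph{The variance.} Let $G(p)=\langle\xi(p,\eta)\rangle$. The Mecke formula gives $\Var X=\rho\int\Phi_l\,dV$, with
\begin{equation}\label{eq:var}
\Phi_l(p)=\langle\xi(p,\eta)^2\rangle+\rho\int\Big[\big\langle\xi(p,\eta+\delta_{p'})\,\xi(p',\eta+\delta_p)\big\rangle-G(p)G(p')\Big]dV_{p'}.
\end{equation}
If $F(p)$ and $F(p')$ are disjoint, the bracket vanishes by independence. Otherwise $\dist(x,x')\leq2(T+T')$, and by \eqref{eq:tail} the bracket is at most $C\exp[-\kappa(\max(T,T')/l)^d]$ in modulus. So $|\Phi_l|\leq Ce^{-\kappa T/l}$.

The bracket is determined by the causal relation between $p$ and $p'$, their positions relative to $\mH$, and the volumes of $F_\pm(p)$, $F_\pm(p')$ and their intersections. It depends continuously on these volumes. By \eqref{eq:two} and dominated convergence in $p'$, Lemma \ref{lem:loc} applies, and
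\begin{equation}\label{eq:varlimit}
l^{d-2}\Var X\to v(\lambda)A.
\end{equation}
Here $v(\lambda)$ is the integral of \eqref{eq:var} over $T$ and $r$ in the configuration of section \ref{sec:flat}, with $\rho=1$ and $W=I^-(\mJ)$.

Chebyshev's inequality, together with \eqref{eq:meanlimit} and part (a), now gives
\begin{equation}
\mathbb P\big(|l^{d-2}\bH_n-a_nA|>\epsilon\big)\leq C\epsilon^{-2}l^{d-2}
\end{equation}
for every $\epsilon>0$ and all sufficiently small $l$. This completes part (b).

\emph{Positivity of $v(\lambda)$.} Let $D_qX:=X(\eta+\delta_q)-X(\eta)$. The first term of the Fock space expansion of the variance \cite{LP} gives the bound $\Var X\geq\rho\int\langle D_qX\rangle^2dV_q$. Adding a point $q\in W$ may create a molecule with minimal element $q$. Since $q\in\mM_-$, it also destroys every molecule whose minimal element precedes $q$. Thus
\[
\langle D_qX\rangle=G(q)-\rho\int_{p\prec q}G(p)\,dV_p.
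\]
Apply Lemma \ref{lem:loc} to $\ind_W\min(1,\rho V_+)\langle D_qX\rangle^2$, in any example with $A>0$. It shows that $v(\lambda)>0$ unless the flat function $G=e^{-V}\sum_n\lambda_nV_+^n/n!$ satisfies
\[
G(q)=\int_{p\prec q}G(p)\,dV_p\qquad\text{throughout the wedge }|r|<T.
\]
Suppose that it does. For every $b>0$ the number $M_b=\sup e^{bT}|G|$, taken over the wedge, is finite. The equation gives
\[
M_b\leq M_b\int_0^\infty d\,c\,s^{d-1}e^{-bs}\,ds=c\,d!\,b^{-d}M_b.
\]
Taking $b$ large shows that $G=0$. Since $V_+$ takes all positive values, this forces $\lambda=0$, a contradiction.

The Gaussian approximation is proved in appendix \ref{app:clt}, which completes part (c).

\subsection{Extracting other geometry}

The fluctuations of $\bH_n$ are of order $l^{1-d/2}$, and the first order correction is of order $l^{3-d}$. These agree when $d=4$, a coincidence noted heuristically by Dou and Sorkin \cite{DS}. Theorems \ref{th:main} and \ref{th:smooth} make it precise. For a smooth horizon in four dimensions,
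\begin{equation}
l\Big(\bH_n-\frac{a_nA}{l^2}\Big)\ \to\ \mathcal N\Big(\int_\mJ(b_{1,n}K+b_{2,n}K_{11}+b_{3,n}\theta)\,d\sigma,\ v_nA\Big)
\end{equation}
in distribution, where $v_n>0$ is the value of $v$ for $X=\hH_n$.

Barton et al.\ proposed $l^{d-3}(\bH_n/a_n-\bH_m/a_m)$, with $n\neq m$, as an estimator of the curvature terms. Its localised version has variance asymptotic to a positive constant times $A\,l^{d-4}$. For $d\geq5$ the estimator therefore converges in probability to the combination of curvature integrals given by Theorem \ref{th:smooth}. For $d=4$ it has a non-degenerate Gaussian limit, and for $d=3$ its spread diverges. In four dimensions one causal set determines the area, but no increase in density lets this estimator determine the curvature terms.

\section{Entropy}

A count that is to represent entropy should take its thermodynamic value in a typical configuration, and Theorem \ref{th:main} shows that the molecule count does. In particular, if $A$ is strictly larger on one slice than on another, then so is the number of molecules, with probability tending to one.

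Gadioux and Reall \cite{GR} suggested, by analogy with entanglement entropy, that black hole entropy might contain an integral over the crease of a function of the dihedral angle. Equation \eqref{eq:crease} produces such a term from a microscopic count. In four dimensions it is $-\frac{2\Lambda}{15\,l}\int_{\mathcal L}\cot(\alpha/2)$. A term with a pole at $\alpha=0$ was shown in \cite{GHR} to diverge at the instant of a merger. The count itself does not diverge there: the transversality needed for \eqref{eq:crease} fails, but \eqref{eq:smeared} still holds. The crease term is the first term in the expansion of an area averaged over a few discreteness times.

Several things remain open. We have assumed that $\Sigma$ is spacelike and $\mJ$ is compact. We have $v(\lambda)$ only as an integral, and the crease term only for $n=1$. Finally, the results are kinematical, and they do not decide whether these molecules are the ones that a quantum dynamics of causal sets would select.

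\begin{appendices}

\section{Proof of Lemma \ref{lem:loc}}\label{app:loc}

By the bound on tube volumes, the region $|t|>Rl$ contributes at most
\[
Cl^{-2}\int_{Rl}^\infty Te^{-\kappa T/l}\,dT,
\]
which tends to zero as $R\to\infty$, uniformly in $l$. The same is true of the limiting integral. So we may assume that $\Phi_l$ vanishes for $|t|>Rl$. It then vanishes unless $\dist(x,\mJ)\leq R'l$, where $R'=CR$.

Let $m_l(x)$ be the area of the part of $\Gamma$ within distance $2R'l$ of $x$. On the support of $\Phi_l$ we have $m_l\geq\kappa l^{d-2}$, because $\Gamma$ is a union of Lipschitz graphs over balls. Fubini's theorem gives
\begin{equation}\label{eq:fubini}
l^{-2}\int\Phi_l\,dV=\int_\Gamma d\sigma(y)\ l^{-2}\int_{\dist(x,y)<2R'l}\frac{\Phi_l(t,x)}{m_l(x)}\,dV.
\end{equation}
The expression integrated over $y$ is bounded uniformly in $y$ and $l$. If $y\notin\mJ$ it vanishes for small $l$, since $\mJ$ is closed.

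If $y$ is regular, rescale about $y$. The rescaled measures on $\Gamma$ converge to the area measure on $\nu^\perp$. So, for $|z|<2R'$,
\[
l^{2-d}m_l(lz)\to\omega_{d-2}\big(4R'^2-(\nu\cdot z)^2\big)^{(d-2)/2}.
\]
By bounded convergence, the expression integrated over $y$ tends to
\[
\int ds\int_{|z|<2R'}\frac{\Phi_y(s,\nu\cdot z)\,dz}{\omega_{d-2}\big(4R'^2-(\nu\cdot z)^2\big)^{(d-2)/2}}=\int ds\int dr\,\Phi_y(s,r).
\]
The equality holds because the integral over the components of $z$ orthogonal to $\nu$ cancels the denominator. Almost every point of $\mJ$ is regular and $\sigma(\Gamma)<\infty$, so bounded convergence in \eqref{eq:fubini} completes the proof. \qed

\section{Gaussian approximation}\label{app:clt}

Put $g_1(q)=\langle|D_qX|^4\rangle^{1/4}$, $g_2(q,q')=\langle|D_qD_{q'}X|^4\rangle^{1/4}$ and $\mathcal V=\Var X$. In this appendix $dq$ means $\rho\,dV_q$. Theorem 1.1 of \cite{LPS} applies to any square integrable functional with $\int\langle(D_qX)^2\rangle\,dq<\infty$. After the Cauchy--Schwarz inequality, it bounds the Wasserstein distance in Theorem \ref{th:main}(c) by
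\begin{multline}\label{eq:LPS}
\frac4{\mathcal V}\bigg[\int\Big(\int g_1(q')\,g_2(q,q')\,dq'\Big)^2dq\bigg]^{1/2}\\
+\frac1{\mathcal V}\bigg[\int\Big(\int g_2(q,q')^2\,dq'\Big)^2dq\bigg]^{1/2}
+\frac1{\mathcal V^{3/2}}\int g_1(q)^3\,dq.
\end{multline}

Call $p\in W$ \emph{active} if $\eta(F(p))\leq n_0$. A point that is not active has score zero, and this remains so when points are added. Adding $q$ changes the score of $p$ only if $q\in F(p)$. Hence $|D_qX|$ is at most $C$ times the number of active points $p\in\eta\cup\{q\}$ with $p\preceq q$. Likewise $|D_qD_{q'}X|$ is at most $C$ times the number of active points $p\in\eta\cup\{q,q'\}$ with $p\preceq q$ and $p\preceq q'$. Both differences vanish unless the added points lie in the chart, with $-\tau<t<0$.

Let $Y$ be the number of active $p\in\eta$ with $p\prec q$ and $T\geq Rl$. Adding points cannot make a point active. So the Mecke formula, H\"older's inequality and \eqref{eq:tail} bound the $j$th factorial moment of $Y$, for $1\leq j\leq4$, by
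\[
\Big(\int_{p\in W,\ p\prec q,\ T\geq Rl}\mathbb P(p\text{ is active})^{1/4}\,dp\Big)^j\leq Ce^{-\kappa R}.
\]
Here we used that the past cone of $q$ has sections of volume $O(T^{d-1})$. It follows that $\langle Y^4\rangle\leq Ce^{-\kappa R}$. The added points themselves are controlled directly by \eqref{eq:tail}.

For $q=(t,x)$ put $\varrho(q)=|t|+\dist(x,\mJ)$, and let $|q-q'|=|t-t'|+\dist(x,x')$. Any $p\in W$ with $p\preceq q$ has $T\geq\kappa\varrho(q)$. If also $p\preceq q'$, then $T\geq\kappa|q-q'|$. Therefore
\[
g_1(q)\leq Ce^{-\kappa\varrho(q)/l},\qquad g_2(q,q')\leq Ce^{-\kappa(\varrho(q)+|q-q'|)/l}.
\]
We have $\int e^{-\kappa|q-q'|/l}\,dq'\leq C$, and the bound on tube volumes gives $\int e^{-\kappa\varrho(q)/l}\,dq\leq Cl^{2-d}$. So the integrability condition holds, and each of the three integrals over $q$ in \eqref{eq:LPS} is $O(l^{2-d})$. If $A>0$, then \eqref{eq:varlimit} and $v(\lambda)>0$ give $\mathcal V\geq\kappa l^{2-d}$ for small $l$. Each term of \eqref{eq:LPS} is then $O(l^{(d-2)/2})$. \qed

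\end{appendices}

\end{document}
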